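\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\KA}{\widetilde{K}^{\mathbb{A}}_{\lambda,\nu}}
\newcommand{\KAA}{\widetilde{\widetilde{K}}{}^{\mathbb{A}}_{\lambda,\nu}}
\newcommand{\KC}{\widetilde{K}^{\mathbb{C}}_{\lambda,\nu}}
\newcommand{\Ko}{K^{\circ}_{\lambda,\nu}}
\newcommand{\nb}{\overline{n}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pin}{Pin}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{thmalph}{Theorem}
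\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Symmetry breaking operators for spinors]{A Short Proof of the Classification of\\ Symmetry Breaking Operators for Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetry breaking operators; principal series; spinors; homogeneous distributions}
\subjclass[2020]{22E45; 46F10}

\begin{document}

\begin{abstract}
Frahm and {\O}rsted classified the conformally covariant operators from spinors on $S^n$ to spinors on $S^{n-1}$. We give a short direct proof of their theorem for all parameters, including the explicit bases and the residue formulas. It uses neither $K$-types nor the scalar classification of Kobayashi and Speh. The proof also shows that for $n=2$ the published statement needs a correction: there is a second discrete set of parameters with multiplicity two, which we determine.
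\end{abstract}

\maketitle

\section{Introduction}

A \emph{symmetry breaking operator} is a continuous linear map from a representation of a group $G$ to a representation of a subgroup $H$ which commutes with the action of $H$. The model case is that of the conformal groups of a sphere and of its equator. For functions, all such operators were found by Kobayashi--Speh~\cite{KS15}, who later treated differential forms as well~\cite{KS18}. For spinors, the differential operators were constructed by Kobayashi--{\O}rsted--Somberg--Sou\v{c}ek~\cite{KOSS15}, and the full classification is due to Frahm--{\O}rsted~\cite{FO19}. Its proof occupies the greater part of~\cite{FO19}, and the purpose of this paper is to replace it by an elementary one.

\subsection{Symmetry breaking operators for rank one pin groups}

Let $(G,H)=(\Pin(n+1,1),\Pin(n,1))$ with $n\geq2$. These groups have minimal parabolic subgroups $P=MAN$ and $P_H=M_HAN_H$ with $M\simeq\Pin(n)\times\ZZ/2\ZZ$ and $M_H\simeq\Pin(n-1)\times\ZZ/2\ZZ$. Fix irreducible modules $(\zeta_n,\Sp_n)$ and $(\zeta_{n-1},\Sp_{n-1})$ of the complex Clifford algebras $\Cl(n;\CC)$ and $\Cl(n-1;\CC)$. For $\lambda,\nu\in\CC$ and $\delta,\varepsilon\in\ZZ/2\ZZ$, smooth normalized induction gives the representations
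\[
\pi_{\lambda,\delta}=\Ind_P^G\big((\zeta_n\otimes\sgn^\delta)\otimes e^\lambda\otimes\mathbf{1}\big),\qquad
\tau_{\nu,\varepsilon}=\Ind_{P_H}^H\big((\zeta_{n-1}\otimes\sgn^\varepsilon)\otimes e^\nu\otimes\mathbf{1}\big),
\]
with parameters scaled so that $\rho=\frac n2$ and $\rho_H=\frac{n-1}2$. Let $\gamma\in\{0,1\}$ be the parity of $\delta+\varepsilon$, and put
\[
L_\gamma=\big\{\big(-\rho-\tfrac12-i,\,-\rho_H-\tfrac12-j\big)\colon i,j\in\NN,\ i-j\in\gamma+2\NN\big\}.
\]
Up to a scalar there is a unique non-zero $\Pin(n-1)$-map $\Pi\colon\zeta_n\otimes\det\to\zeta_{n-1}$. The basic kernel is
\[
K^{\mathbb{A}}_{\lambda,\nu}(x)=\sgn(x_n)^{1-\gamma}\,|x_n|^{\lambda+\nu-\frac12}\,|x|^{-2\nu-n}\,\Pi\,\zeta_n(x),\qquad x\in\RR^n.
\]
The following is the theorem of \cite[Section~1.4 and Theorem~6.5]{FO19}.

\begin{thmalph}[see Theorems~\ref{thm:construction} and~\ref{thm:classification}]\label{thm:A}
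For $n\geq3$,
\[
\dim\Hom_H(\pi_{\lambda,\delta}|_H,\tau_{\nu,\varepsilon})=
\begin{cases}2&\text{if }(\lambda,\nu)\in L_\gamma,\\ 1&\text{otherwise,}\end{cases}
\]
and this space has a basis whose distribution kernels are regularizations of $K^{\mathbb{A}}_{\lambda,\nu}$.
\end{thmalph}

The standing assumption in \cite[Section~4.1]{FO19} is $n\geq2$. For $n=2$, however, the statement has to be amended, and Remark~\ref{rem:example} contains an explicit counterexample to the unamended version.

\begin{thmalph}[see Section~\ref{sec:two}]\label{thm:B}
For $n=2$ the conclusion of Theorem~\ref{thm:A} holds unless $(\lambda,-\nu)\in L_\gamma$. If $(\lambda,-\nu)\in L_\gamma$, then $\Hom_H(\pi_{\lambda,\delta}|_H,\tau_{\nu,\varepsilon})$ is two-dimensional and consists of differential operators.
\end{thmalph}

\subsection{Relation to previous work}

In \cite{FO19} the operators are constructed by a translation principle, with the scalar classification and the residue formulas of \cite{KS15} as input. The upper bound for the multiplicity is obtained by the $K$-type method of \cite{FOc}. It requires explicit branching laws for monogenic polynomials, a computation of structure constants with Gegenbauer polynomials, and the solution of three coupled recurrences in two indices, with even and odd $n$ as separate cases.

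None of this is needed here. Away from one point of the sphere, the kernel of an operator is a homogeneous distribution in a single variable, so it is unique up to a scalar. One integral over $S^{n-1}$ decides whether it extends across that point, and the same integral produces the set $L_\gamma$ and the differential operators. It remains to see that the differential operators are unique. This was conjectured in \cite{KOSS15} and deduced in \cite{FO19} from the $K$-type analysis. Our main observation is that it follows in a few lines, without solving any equation, from comparing the invariance conditions in two tangential directions (Lemma~\ref{lem:unique}). For $n=2$ there is only one such direction, which explains Theorem~\ref{thm:B}. The results we quote are Frobenius reciprocity and the textbook facts \eqref{eq:Pi}, \eqref{eq:h}, \eqref{eq:hres} and \eqref{eq:sphere}.

Several ideas are borrowed. Treating a kernel separately at the origin and away from it is the strategy of \cite{KS15,KS18}, and the obstruction in Lemma~\ref{lem:extension} is that of \cite[Proposition~11.7]{KS15} and \cite[Proposition~12.2]{FW20}. Regularization in polar coordinates is classical~\cite{GS64}, and Frahm--Weiske~\cite{FW20} used it to compute residues of symmetry breaking kernels for the other rank one groups. The passage from kernels supported at a point to polynomials is the F-method of \cite{KOSS15,KP16}. The recursion behind Theorem~\ref{thm:B} is the one for Rankin--Cohen brackets, where the jump to multiplicity two was discovered by Kobayashi--Pevzner~\cite{KP16}. The general translation principle of \cite{FO19} and the results there on composition factors are neither used nor reproved.

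\subsection{Structure of the paper}

Section~\ref{sec:prelim} derives the equations for the kernels. Section~\ref{sec:construction} constructs solutions, and Section~\ref{sec:classification} shows that for $n\geq3$ there are no others. Section~\ref{sec:two} deals with $n=2$.

\medskip
\noindent\textbf{Notation.} The set $\NN$ contains $0$, and $(z)_k$ is the rising factorial. We write $x=(x',x_n)\in\RR^{n-1}\times\RR$, $E=\sum_ix_i\partial_i$, and $\delta_0$ for the Dirac distribution. Throughout,
\[
s=\lambda+\nu-\tfrac12,\qquad \mu=\nu-\lambda-\tfrac12,\qquad \kappa=1-\gamma .
\]
In these terms
\begin{equation}\label{eq:L}
(\lambda,\nu)\in L_\gamma\quad\Longleftrightarrow\quad \mu\in\gamma+2\NN\ \text{ and }\ \nu+\tfrac n2\in-\NN .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

We describe symmetry breaking operators by their kernels in the two stereographic charts of $G/P\simeq S^n$.

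\subsection{Parabolic subgroups and spinors}

Let $\Cl(n+1,1)$ be generated by anticommuting elements $e_0,\dots,e_{n+1}$ with $e_0^2=\dots=e_n^2=-1$ and $e_{n+1}^2=1$. The group $G$ is generated by the vectors of square $\pm1$, and $H$ by those orthogonal to $e_n$. The covering $q\colon G\to\mathrm{O}(n+1,1)$ is $q(g)x=\det(g)gxg^{-1}$. We identify $\RR^n$ with the span of $e_1,\dots,e_n$, so $x^2=-|x|^2$ for $x\in\RR^n$. The vectors $u=\frac12(e_{n+1}+e_0)$ and $v=\frac12(e_{n+1}-e_0)$ anticommute with $\RR^n$ and satisfy $u^2=v^2=0$ and $uv+vu=1$. For $x\in\RR^n$ and $t>0$ put
\[
n_x=1+xu,\qquad \nb_x=1+xv,\qquad a_t=t^{\frac12}uv+t^{-\frac12}vu,\qquad m_0=uv-vu,\qquad w=u-v .
\]
Then $M=\Pin(n)\times\{1,m_0\}$, $A=\{a_t\}$, $N=\{n_x\}$ and $e^\lambda(a_t)=t^\lambda$. The groups $M_H$ and $N_H$ are obtained by replacing $\RR^n$ with $\RR^{n-1}$. For $g\in\Pin(n)$ we have $w\nb_xw^{-1}=n_x$ and
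\begin{equation}\label{eq:conj}
\begin{aligned}
g\nb_xg^{-1}&=\nb_{q(g)x},& m_0\nb_xm_0^{-1}&=\nb_{-x},& a_t\nb_xa_t^{-1}&=\nb_{x/t},\\
w^{-1}gw&=\det(g)g,\quad& w^{-1}m_0w&=-m_0,\quad& w^{-1}a_tw&=a_t^{-1}.
\end{aligned}
\end{equation}
For $x\neq0$ let $x^*=x/|x|^2$. Then
\begin{equation}\label{eq:bruhat}
w^{-1}\nb_x=v-u+xuv=(1+x^*v)(xuv+x^*vu)(1+x^*u)=\nb_{x^*}\,\tfrac{x}{|x|}\,a_{|x|^2}\,n_{x^*}.
\end{equation}

Let $\Sigma=\Hom_\CC(\Sp_n,\Sp_{n-1})$. From now on we drop the symbols $\zeta_{n-1}$ and $\zeta_n$, and let $\Cl(n-1;\CC)$ act on $\Sigma$ from the left and $\Cl(n;\CC)$ from the right. An irreducible $\Cl(n;\CC)$-module contains each irreducible $\Cl(n-1;\CC)$-module exactly once, so
\begin{equation}\label{eq:Pi}
\{T\in\Sigma\colon e_jT=-Te_j\text{ for }1\leq j<n\}=\CC\,\Pi .
\end{equation}

\subsection{Homogeneous distributions}

We recall the following from \cite[Chapter~I, \S3]{GS64}. For $\eta\in\{0,1\}$ the function
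\[
h^\eta_z(r)=\frac{\sgn(r)^\eta|r|^z}{\Gamma\big(\frac{z+\eta+1}2\big)}
\]
extends to a family of non-zero distributions on $\RR$ which is entire in $z$, and
\begin{equation}\label{eq:h}
\{h\in\mathcal{D}'(\RR)\colon h(tr)=\sgn(t)^\eta|t|^zh(r)\text{ for all }t\in\RR^\times\}=\CC\,h^\eta_z .
\end{equation}
The support of $h^\eta_z$ is $\RR$ unless $z=-k-1$ with $k=\eta+2\ell$, $\ell\in\NN$, in which case
\begin{equation}\label{eq:hres}
\langle h^\eta_{-k-1},\Phi\rangle=\frac{(-1)^\ell\,\ell!}{k!}\,\Phi^{(k)}(0).
\end{equation}
We also need the classical formula
\begin{equation}\label{eq:sphere}
\frac12\int_{S^{n-1}}\prod_{i=1}^n|\omega_i|^{z_i}\dd\omega=\frac{\prod_i\Gamma\big(\frac{z_i+1}2\big)}{\Gamma\big(\sum_i\frac{z_i+1}2\big)},\qquad\operatorname{Re}z_i>-1,
\end{equation}
obtained by integrating $e^{-|x|^2}\prod_i|x_i|^{z_i}$ in Cartesian and in polar coordinates.

\subsection{Symmetry breaking operators and their kernels}

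On $\RR^n\setminus\{0\}$ consider the $\Sigma$-valued distribution
\[
\Ko(x)=h^\kappa_s(x_n)\,|x|^{-2\nu-n}\,\Pi x .
\]
It is entire in $(\lambda,\nu)$, and it is never zero because $n\geq2$. Let $\calK_{\lambda,\nu}$ be the space of all $K\in\mathcal{D}'(\RR^n;\Sigma)$ such that
\begin{align}
&K(tx)=\sgn(t)^\gamma|t|^{-n-\mu}K(x)&&(t\in\RR^\times),\tag{K1}\label{K1}\\
&K(q(g)x)=gK(x)g^{-1}&&(g\in\Pin(n-1)),\tag{K2}\label{K2}\\
&|x|^2\partial_jK+(2\nu+n)x_jK+Kxe_j=0&&(1\leq j<n),\tag{K3}\label{K3}\\
&K|_{\RR^n\setminus\{0\}}\in\CC\Ko.\tag{K4}\label{K4}
\end{align}

\begin{Proposition}\label{prop:kernels}
Taking the distribution kernel in the chart $x\mapsto\nb_xP$ identifies the space $\Hom_H(\pi_{\lambda,\delta}|_H,\tau_{\nu,\varepsilon})$ with $\calK_{\lambda,\nu}$.
\end{Proposition}

\begin{proof}
The space of $\pi=\pi_{\lambda,\delta}$ consists of the smooth functions $f\colon G\to\Sp_n$ with
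\[
f(\,\cdot\,gm_0^ka_tn_x)=(-1)^{k\delta}t^{-\lambda-\rho}g^{-1}f,\qquad g\in\Pin(n).
\]
By Frobenius reciprocity, evaluation at $1\in H$ identifies symmetry breaking operators with the continuous linear maps $\Lambda\colon\pi\to\Sp_{n-1}$ such that
\begin{equation}\label{eq:frob}
\Lambda\circ\pi(gm_0^ka_tn_x)=(-1)^{k\varepsilon}t^{\nu+\rho_H}g\circ\Lambda,\qquad g\in\Pin(n-1),\ x\in\RR^{n-1}.
\end{equation}
The charts $x\mapsto\nb_xP$ and $y\mapsto w\nb_yP$ cover $G/P$. Put $f_0(x)=f(\nb_x)$ and $f_\infty(y)=f(w\nb_y)$. By \eqref{eq:bruhat} we have $f_\infty(x^*)=|x|^{2\lambda+n-1}xf_0(x)$, and $\mathrm{d}x^*=|x|^{-2n}\mathrm{d}x$. A continuous linear map $\Lambda$ is therefore the same as a pair $K,F\in\mathcal{D}'(\RR^n;\Sigma)$ with
\begin{equation}\label{eq:glue}
K(x)=F(x^*)J(x)\quad\text{for }x\neq0,\qquad\text{where }J(x)=|x|^{2\lambda-n-1}x .
\end{equation}
Here $\Lambda f=\int Kf_0$ if $f$ is supported in the first chart, and $\Lambda f=\int Ff_\infty$ if it is supported in the second. We now express \eqref{eq:frob} in terms of $K$ and $F$.

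The group $M_HA$ preserves both charts. By \eqref{eq:conj} it acts on the pair $f_0(x)$, $f_\infty(y)$ as follows:
\[
\begin{array}{lll}
\pi(g)\colon& g f_0(q(g)^{-1}x),\quad&\det(g)\,g f_\infty(q(g)^{-1}y),\\[2pt]
\pi(m_0)\colon\quad& (-1)^\delta f_0(-x),&(-1)^{\delta+1}f_\infty(-y),\\[2pt]
\pi(a_t)\colon& t^{\lambda+\rho}f_0(tx),& t^{-\lambda-\rho}f_\infty(y/t).
\end{array}
\]
Hence equivariance under $M_HA$ means that \eqref{K1} and \eqref{K2} hold and that
\begin{equation}\label{eq:F}
F(ty)=\sgn(t)^\kappa|t|^sF(y),\qquad F(q(g)y)=\det(g)\,gF(y)g^{-1}.
\end{equation}

The group $N_H$ is connected and its Lie algebra acts by differential operators, so invariance under $N_H$ can be tested in each chart. Since $n_xw\nb_y=w\nb_{x+y}$, the condition in the second chart is $\partial_jF=0$ for $j<n$. The inversion $y=x^*$ turns $\partial/\partial y_j$ into $X_j=|x|^2\partial_j-2x_jE$, and $X_jJ=-(2\lambda-n+1)x_jJ-Jxe_j$. Thus \eqref{eq:glue} gives
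\[
(\partial_jF)(x^*)J=|x|^2\partial_jK-2x_jEK+(2\lambda-n+1)x_jK+Kxe_j .
\]
The right-hand side is therefore the corresponding differential operator in the first chart, at first for $x\neq0$ and then everywhere by continuity of the coefficients. Since $EK=-(n+\mu)K$ by \eqref{K1}, the condition in the first chart is \eqref{K3}.

Finally, the equations $\partial_jF=0$ say that $F$ depends on $y_n$ alone. For such $F$, condition \eqref{eq:F} is equivalent to $F\in\CC\,h^\kappa_s(y_n)\Pi$, by \eqref{eq:Pi} and \eqref{eq:h}. For $x\neq0$ we have $h^\kappa_s(x_n/|x|^2)=|x|^{-2s}h^\kappa_s(x_n)$, by analytic continuation from $\operatorname{Re}s>0$. So \eqref{eq:glue} carries $h^\kappa_s(y_n)\Pi$ to $\Ko\neq0$. Hence a suitable $F$ exists exactly when \eqref{K4} holds, and it is then determined by $K$.
\end{proof}

\section{Construction of symmetry breaking operators}\label{sec:construction}

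We write $K^{\mathbb{A}}_{\lambda,\nu}$ in polar coordinates, where its continuation and its residues can be read off. For $\varphi\in C_c^\infty(\RR^n)$ put
\begin{equation}\label{eq:polar}
\langle\KA,\varphi\rangle=\tfrac12\langle h^\gamma_{-\mu-1},\Phi\rangle,\qquad
\Phi(r)=\int_{S^{n-1}}h^\kappa_s(\omega_n)\,\varphi(r\omega)\,\Pi\omega\dd\omega .
\end{equation}
The distribution $h^\kappa_s(\omega_n)$ on $S^{n-1}$ is well defined and entire in $s$, because $h^\kappa_s$ is smooth away from $0$ and $\omega\mapsto\omega_n$ is a submersion near the equator. Hence $\Phi\in C_c^\infty(\RR;\Sigma)$, and $\KA$ is a distribution which is entire in $(\lambda,\nu)\in\CC^2$.

A distribution $K$ supported at the origin is determined by its \emph{symbol}, the polynomial $p(\xi)=\langle K,e^{\langle x,\xi\rangle}\rangle$. If $\mu=\gamma+2\ell$ with $\ell\in\NN$, let $\KC$ be the distribution supported at the origin with symbol
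\[
\Pi\,\nabla Q=\sum_{i=1}^n(\partial_iQ)\,\Pi e_i,\qquad\text{where }\
Q(\xi)=\sum_{a+b=\ell+\gamma}\frac{\big(\frac{s+\kappa+1}2\big)_b}{4^a\,a!\,(2b+\kappa)!}\,|\xi'|^{2a}\xi_n^{2b+\kappa}.
\]
Only the term $b=0$ contributes to $\nabla Q(e_1)$, which is a non-zero multiple of $e_n$ if $\gamma=0$ and of $e_1$ if $\gamma=1$. So $\KC$ is never zero.

\begin{Theorem}\label{thm:construction}
Let $n\geq2$.
\begin{enumerate}
\item The entire family $\KA$ is the analytic continuation of
\begin{equation}\label{eq:normalized}
\frac{K^{\mathbb{A}}_{\lambda,\nu}}{\Gamma\big(\frac{s+\kappa+1}2\big)\Gamma\big(\frac{\gamma-\mu}2\big)} .
\end{equation}
It lies in $\calK_{\lambda,\nu}$ and equals $\Gamma\big(\frac{\gamma-\mu}2\big)^{-1}\Ko$ away from the origin.
\item If $\mu=\gamma+2\ell$ with $\ell\in\NN$, then $\KC\in\calK_{\lambda,\nu}$ and
\begin{equation}\label{eq:residue}
\KA=\frac{(-1)^\ell\,\ell!\,\pi^{\frac{n-1}2}}{\Gamma\big(\nu+\frac n2\big)}\,\KC .
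\end{equation}
Consequently the zero set of $(\lambda,\nu)\mapsto\KA$ is $L_\gamma$.
\item For fixed $\nu\in-\frac n2-\NN$, the family $\KAA=\Gamma\big(\frac{\gamma-\mu}2\big)\KA$ is entire in $\lambda$. It lies in $\calK_{\lambda,\nu}$ and equals $\Ko$ away from the origin.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Suppose first that $\operatorname{Re}s>1$ and $\operatorname{Re}\mu<-n-1$. Then \eqref{eq:normalized} is a $C^1$-function on $\RR^n$. Since $\Phi(-r)=(-1)^\gamma\Phi(r)$, formula \eqref{eq:polar} is its integral against $\varphi$ in polar coordinates. It clearly satisfies \eqref{K1} and has the stated restriction to $\RR^n\setminus\{0\}$. It satisfies \eqref{K2} because $\Pi g=\det(g)g\Pi$, and \eqref{K3} because $|x|^2e_j+x^2e_j=0$. All these identities persist under analytic continuation.

(2) By \eqref{eq:hres} we have $\langle\KA,\varphi\rangle=\frac{(-1)^\ell\ell!}{2\,\mu!}\Phi^{(\mu)}(0)$. So $\KA$ is supported at the origin, and its symbol is $(-1)^\ell\ell!\,\Pi\,\nabla I$, where
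\[
I(\xi)=\frac1{2(\mu+1)!}\int_{S^{n-1}}h^\kappa_s(\omega_n)\langle\omega,\xi\rangle^{\mu+1}\dd\omega
=\sum_{|\beta|=\mu+1}\frac{\xi^\beta}{\beta!}\cdot\frac12\int_{S^{n-1}}h^\kappa_s(\omega_n)\,\omega^\beta\dd\omega .
\]
By parity, only the indices $\beta=(2\alpha,2b+\kappa)$ with $\alpha\in\NN^{n-1}$ and $|\alpha|+b=\ell+\gamma$ contribute. For these, \eqref{eq:sphere} and $s+\mu+1=2\nu$ give
\[
\frac12\int_{S^{n-1}}h^\kappa_s(\omega_n)\,\omega^\beta\dd\omega=\frac{\big(\frac{s+\kappa+1}2\big)_b}{\Gamma\big(\nu+\frac n2\big)}\prod_{i<n}\Gamma\big(\alpha_i+\tfrac12\big)
\]
for $\operatorname{Re}s>-1$, and hence for all $s$. Using
\[
\frac{\Gamma(k+\frac12)}{(2k)!}=\frac{\sqrt\pi}{4^kk!}\qquad\text{and}\qquad\sum_{|\alpha|=a}\frac{(\xi')^{2\alpha}}{\alpha!}=\frac{|\xi'|^{2a}}{a!},
\]
we obtain $I=\pi^{\frac{n-1}2}Q/\Gamma(\nu+\frac n2)$, which is \eqref{eq:residue}. Thus $\KC\in\calK_{\lambda,\nu}$ for $\nu+\frac n2\notin-\NN$, and by continuity at all points of the line $\mu=\gamma+2\ell$. The zero set is now given by (1), \eqref{eq:residue} and \eqref{eq:L}.

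(3) The Gamma factor has simple poles at $\mu\in\gamma+2\NN$, where $\KA$ vanishes by (2). The remaining claims follow from (1) by continuity.
\end{proof}

\begin{Remark}
The supports can be read off from $\Ko$. If $s=-\kappa-2k-1$ with $k\in\NN$, then by \eqref{eq:hres}
\[
\Ko(x)=\frac{(-1)^{k+\kappa}k!}{(2k+\kappa)!}\,\delta_0^{(2k+\kappa)}(x_n)\,|x|^{-2\nu-n}\,\Pi x ,
\]
and every extension of $\Ko$ has support $\RR^{n-1}$. For all other $s$ the support is $\RR^n$. Together with Theorem~\ref{thm:construction} this recovers \cite[Theorems~5.3 and~5.4]{FO19}, where the kernel supported at the origin is normalized as $(-2)^\mu\KC$.
\end{Remark}

\section{Classification of symmetry breaking operators}\label{sec:classification}

Let $\calK^0_{\lambda,\nu}\subseteq\calK_{\lambda,\nu}$ be the subspace of kernels supported at the origin, that is, of differential operators. By \eqref{K4} its codimension is at most one. We determine first the codimension and then the dimension.

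\subsection{Extension across the origin}

\begin{Lemma}\label{lem:extension}
Let $n\geq2$. Then
\[
\calK_{\lambda,\nu}=\begin{cases}
\CC\KA&\text{if }\mu\notin\gamma+2\NN,\\[2pt]
\CC\KAA\oplus\calK^0_{\lambda,\nu}&\text{if }(\lambda,\nu)\in L_\gamma,\\[2pt]
\calK^0_{\lambda,\nu}&\text{if }\mu\in\gamma+2\NN\text{ and }(\lambda,\nu)\notin L_\gamma.
\end{cases}
\]
\end{Lemma}

\begin{proof}
The distribution $\partial^\alpha\delta_0$ has degree $-n-|\alpha|$ and parity $|\alpha|$. So \eqref{K1} forces $\calK^0_{\lambda,\nu}=0$ if $\mu\notin\gamma+2\NN$, and the first two cases follow from Theorem~\ref{thm:construction}(1) and~(3).

In the third case let $U=\partial_\lambda\KA$ and $D=E+n+\mu$. Differentiating $D\KA=0$ with respect to $\lambda$ gives $DU=\KA\neq0$. Since $\Gamma\big(\frac{\gamma-\mu}2\big)^{-1}$ vanishes at the point in question, $U=c\Ko$ away from the origin for some $c\in\CC$. Suppose that some $K\in\calK_{\lambda,\nu}$ extends $\Ko$. Then $V=U-cK$ is supported at the origin, with $DV=\KA\neq0$ and $D^2V=0$. This is impossible, because $D$ is diagonal in the basis $\partial^\alpha\delta_0$.
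\end{proof}

\subsection{Differential symmetry breaking operators}

Let $\mu\in\gamma+2\NN$. On symbols, $x_i$ acts as $\partial/\partial\xi_i$ and $\partial/\partial x_i$ acts as $-\xi_i$. By \eqref{K1}--\eqref{K3}, the symbols of the elements of $\calK^0_{\lambda,\nu}$ are therefore the $\Sigma$-valued homogeneous polynomials $p$ of degree $\mu$ with
\begin{align}
p(q(g)\xi)&=g\,p(\xi)\,g^{-1}&&(g\in\Pin(n-1)),\label{eq:p1}\\
\xi_j\Delta p&=(2\nu+n-2)\,\partial_jp+\sum_{i=1}^n(\partial_ip)\,e_ie_j&&(1\leq j<n).\label{eq:p2}
\end{align}

\begin{Lemma}\label{lem:unique}
If $n\geq3$ and $\mu\in\gamma+2\NN$, then $\calK^0_{\lambda,\nu}=\CC\KC$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{thm:construction}(2) it suffices to show that $T=p(e_1)$ lies in a fixed line and determines $p$.

Taking $g=e_j$ in \eqref{eq:p1} gives $e_1T=(-1)^\mu Te_1$ and $e_jT=Te_j$ for $1<j<n$. By \eqref{eq:Pi}, this means that $Te_n\in\CC\Pi$ if $\mu$ is even, and that $Te_1\in\CC\Pi$ if $\mu$ is odd.

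Suppose that $T=0$ but $p\neq0$. By \eqref{eq:p1} and homogeneity, $p$ vanishes on the hyperplane $\xi_n=0$. So $p=\xi_n^k\,r(\xi')+O(\xi_n^{k+1})$ with $k\geq1$ and a polynomial $r\neq0$. If $k\geq2$, the coefficient of $\xi_n^{k-2}$ in \eqref{eq:p2} gives $k(k-1)\xi_jr=0$, a contradiction. If $k=1$, setting $\xi_n=0$ in \eqref{eq:p2} gives
\[
\xi_j\,(\Delta p)(\xi',0)=r(\xi')\,e_ne_j,\qquad j=1,2 .
\]
Hence $r(\xi')\,e_n(\xi_2e_1-\xi_1e_2)=0$. Non-zero vectors of $\RR^n$ are invertible in the Clifford algebra, so $r=0$, again a contradiction.
\end{proof}

Lemmas~\ref{lem:extension} and~\ref{lem:unique}, together with \eqref{eq:residue}, yield the classification.

\begin{Theorem}\label{thm:classification}
For $n\geq3$,
\[
\calK_{\lambda,\nu}=\begin{cases}
\CC\KAA\oplus\CC\KC&\text{if }(\lambda,\nu)\in L_\gamma,\\[2pt]
\CC\KA&\text{otherwise,}
\end{cases}
\]
and the kernels listed are non-zero.
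\end{Theorem}

In view of Proposition~\ref{prop:kernels}, this proves Theorem~\ref{thm:A}.

\section{The case $(G,H)=(\Pin(3,1),\Pin(2,1))$}\label{sec:two}

The assumption $n\geq3$ entered only through Lemma~\ref{lem:unique}. Theorem~\ref{thm:B} therefore follows from Lemma~\ref{lem:extension} and the following replacement. Note that for $n=2$ the condition $(\lambda,-\nu)\in L_\gamma$ says that $\nu=j+1$ and $\mu=i+j+2$ with $i,j\in\NN$ and $i-j\in\gamma+2\NN$. Equivalently, $\mu\in\gamma+2\NN$ and $\nu$ is an integer with $1\leq\nu\leq\frac\mu2$. Such a point $(\lambda,\nu)$ is not in $L_\gamma$.

\begin{Lemma}
Let $n=2$ and $\mu\in\gamma+2\NN$. Then $\dim\calK^0_{\lambda,\nu}=2$ if $\nu$ is an integer with $1\leq\nu\leq\frac\mu2$, and $\calK^0_{\lambda,\nu}=\CC\KC$ otherwise.
\end{Lemma}

\begin{proof}
The space $\Sigma$ is two-dimensional. Right multiplication by $e_2e_1$ has square $-1$ and anticommutes with the involution $T\mapsto e_1Te_1^{-1}$, which thus exchanges its two eigenlines. Choose $T\neq0$ with $Te_2e_1=\sqrt{-1}\,T$. The solutions of \eqref{eq:p1} are then
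\[
p(\xi)=f(\xi_1,\xi_2)\,T+f(-\xi_1,\xi_2)\,e_1Te_1^{-1}
\]
with $f$ scalar-valued, and each of the two components of \eqref{eq:p2} is equivalent to
\[
\xi_1\Delta f=(2\nu-1)\partial_1f+\sqrt{-1}\,\partial_2f .
\]
With $z=\xi_1+\sqrt{-1}\,\xi_2$ this reads $(z\partial_z-\nu)\partial_{\bar z}f+(\bar z\partial_{\bar z}-\nu+1)\partial_zf=0$. For $f=\sum_{k=0}^\mu c_kz^k\bar z^{\mu-k}$ it becomes
\begin{equation}\label{eq:RC}
(\mu-k)(k-\nu)\,c_k+(k+1)(\mu-k-\nu)\,c_{k+1}=0,\qquad0\leq k<\mu .
\end{equation}
These are $\mu$ equations in $\mu+1$ unknowns. In a non-trivial linear relation among them, the coefficient of $c_k$ must vanish in the first equation that occurs, and the coefficient of $c_{k+1}$ in the last. So the relation starts at $k=\nu$ and ends at $k=\mu-\nu$. Hence the space of relations has dimension at most one, and it is zero unless $\nu$ is an integer with $1\leq\nu\leq\frac\mu2$. In that case the $\mu-2\nu+1$ equations with $\nu\leq k\leq\mu-\nu$ involve only the $\mu-2\nu$ unknowns $c_{\nu+1},\dots,c_{\mu-\nu}$, so a relation does exist.
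\end{proof}

\begin{Remark}\label{rem:example}
The first exceptional point is $(\lambda,\nu)=(-\frac32,1)$ with $\gamma=0$. Here $\mu=2$, and \eqref{eq:p2} reads $\xi_1\Delta p=\partial_1p+(\partial_2p)e_2e_1$. This equation and \eqref{eq:p1} are satisfied by both
\[
\xi_1^2\,\Pi e_2\qquad\text{and}\qquad\xi_2^2\,\Pi e_2+2\xi_1\xi_2\,\Pi e_1 .
\]
The symbol of $\KC$ is one quarter of their sum. In general, \eqref{eq:RC} is the recursion for the Rankin--Cohen bracket of order $\mu$ and weights $\lambda+\frac12$ and $\lambda+\frac32$, and the jump in dimension is an instance of the one found in~\cite{KP16}.
\end{Remark}

\end{document}
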